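\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Fv}{\mathcal{F}^{\mathrm{v}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bz}{\mathbf{z}}

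\title{A characterization of the stable \(F\)-automatic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(F\) be an injective endomorphism of an abelian group \(\Gamma\), some power of which admits a spanning set. It is shown that an \(F\)-automatic set \(A\) is stable in \((\Gamma,+)\) if and only if it is a Boolean combination of \(F^r\)-sets for some \(r>0\), and that this happens if and only if the theory of \((\Gamma,+,A)\) is stable. This answers a question of Hawthorne, whose theorem required \(A\) to be sparse and \(\Gamma\) to be finitely generated. It is also shown that stability of an automatic set is decidable in polynomial time, and that the expansion of \((\Gamma,+)\) by all the stable automatic sets and all the sparse sets together is NIP. The same method shows that \((\mathbb{F}_p[t],+)\) with multiplication restricted to \(t^{\N}\) is NIP for every prime \(p\).
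\end{abstract}

\tableofcontents

\section{Introduction}

A set of integers is \(d\)-automatic when a finite automaton can decide membership in it from base \(d\) digits. Bell and Moosa \cite{BM} carried this notion over to an abelian group \(\Gamma\), with an injective endomorphism \(F\) playing the part of the base. One asks for a finite set of digits, called a spanning set, in which every element has an expansion \(s_0+Fs_1+\cdots+F^ns_n\). A set is then \(F\)-automatic if the expansions of its elements form a regular language. Examples are \(\Z^m\) with multiplication by \(d\), the group \(\mathbb{F}_p[t]\) with multiplication by \(t\), and the Frobenius modules of the isotrivial Mordell--Lang problem.

A set \(A\subseteq\Gamma\) is \emph{stable} if the relation \(x+y\in A\) does not have the order property. Hawthorne \cite[Question 6.1]{H} asks which \(F\)-automatic subsets of a finitely generated group are stable. The known examples come from the \(F\)-sets of Moosa and Scanlon \cite{MS}. These are finite unions of translates of sums of an \(F\)-invariant subgroup and finitely many sets of the form \(\{a+F^ra+\cdots+F^{rn}a:n\in\N\}\). In two cases every stable automatic set is known to be a Boolean combination of \(F\)-sets: for \(d\)-automatic subsets of \(\Z\) \cite{HZ}, and for \(F\)-sparse subsets of a finitely generated group \cite[Theorem 6.3]{H}. (See also the thesis \cite{HT} and the account in \cite{P}.) The proof for \(\Z\) rests on showing that a stable automatic set is either sparse or generic. A line in \(\Z^2\) is neither, and as far as we know the question was open already for \(d\)-automatic subsets of \(\Z^2\).

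We answer the question in full, for every group in which \(F\)-automaticity is defined. Call a set a \emph{virtual \(F\)-set} if it is an \(F^r\)-set for some \(r>0\). Concerning stable sets, we prove the following.
\begin{itemize}
\item An \(F\)-automatic set is stable if and only if it is a Boolean combination of virtual \(F\)-sets (Theorem~\ref{thm:main}). Neither sparsity nor finite generation is assumed. Passing to a power of \(F\) is necessary (Example~\ref{eg:gauss}).
\item If an \(F\)-automatic set is unstable, then this is witnessed by a single infinite ladder of a very simple form. Consequently stability is decidable in polynomial time (Corollary~\ref{cor:decide}).
\end{itemize}
Concerning expansions of \((\Gamma,+)\), we prove the following.
\begin{itemize}
\item The stable \(F\)-automatic subsets of the powers of \(\Gamma\) are the definable sets of one stable structure (Theorem~\ref{thm:expansions}). So an \(F\)-automatic set \(A\) is stable exactly when the theory of \((\Gamma,+,A)\) is. Adding any other automatic set to this structure defines all the \(F\)-sparse sets (Corollary~\ref{cor:dichotomy}).
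\item This structure remains NIP when all the \(F\)-sparse and \(F\)-EDP sets, of all arities, are added at once (Theorem~\ref{thm:expansions}). In \cite[Theorem 7.7]{H} this is shown for a single \(F\)-EDP subset of a weakly minimal group. We also remove the restriction \(p\ge7\) from \cite[Theorem 7.8]{H} (Corollary~\ref{cor:polys}).
\end{itemize}
We do not attempt to classify the automatic sets that give NIP expansions. For subsets of \((\N,+)\), see \cite{BBS}.

The main new step is in Section~\ref{sec:main}. For a stable automatic function \(f\), the operators \(T_hf(x)=\lim_n f(x+F^nh)\) generate a finite commutative monoid. Its idempotents split \(f\) into finitely many summands, and each summand turns out to be invariant under a subgroup and sparse modulo that subgroup. Splitting along idempotents is a familiar device in harmonic analysis; compare \cite{C,dLG}. The link between stability and Grothendieck's double limit criterion is explained in \cite{BY}. Other borrowed ideas are credited where they are used.

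\section{Preliminaries}

We assume the basic theory of finite automata and of stable and NIP formulas, and we follow the notation of \cite{H}. For a word \(s_0\cdots s_{n-1}\) with letters in \(\Gamma\) put
\[[s_0\cdots s_{n-1}]_F=s_0+Fs_1+\cdots+F^{n-1}s_{n-1}.\]
The set of words of length \(n\) over \(\Sigma\) is written \(\Sigma^{(n)}\). Inside square brackets, exponents denote repetition of a word. Thus \([a^n]_F=a+Fa+\cdots+F^{n-1}a\).

\begin{definition}
A finite set \(\Sigma\subseteq\Gamma\) is an \emph{\(F\)-spanning set} if
\begin{enumerate}[label=(\roman*)]
\item \(\Gamma=[\Sigma^*]_F\);
\item \(0\in\Sigma\) and \(\Sigma=-\Sigma\);
\item every sum of five elements of \(\Sigma\) lies in \(\Sigma+F\Sigma\);
\item every sum of three elements of \(\Sigma\) that lies in \(F\Gamma\) lies in \(F\Sigma\).
\end{enumerate}
A set \(A\subseteq\Gamma\) is \emph{\(F\)-automatic}, or just \emph{automatic}, if \(\{\sigma\in\Sigma^*:[\sigma]_{F^r}\in A\}\) is regular for some \(r>0\) and some \(F^r\)-spanning set \(\Sigma\).
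\end{definition}

\emph{Throughout, \(\Gamma\) is an abelian group, \(F\) is an injective endomorphism, and \(\Gamma\) admits an \(F^r\)-spanning set for some \(r>0\).} We let \(F\) act coordinatewise on \(\Gamma^m\). The following facts are from \cite[Lemmas 5.6 and 5.7, Proposition 6.8]{BM} and \cite[Proposition 2.6, Lemma 7.6 and its proof]{H}. As noted in \cite{H}, they do not need \(\Gamma\) to be finitely generated.

\begin{fact}\label{fact:basics}
Suppose \(\Sigma\) is an \(F\)-spanning set.
\begin{enumerate}
\item For \(r>0\), the set \([\Sigma^{(r)}]_F\) is both \(F\)-spanning and \(F^r\)-spanning. In particular every finite set lies in an \(F\)-spanning set. Also \(\Sigma^m\) is \(F\)-spanning for \(\Gamma^m\).
\item If \(A\) is automatic and \(\Theta\) is any \(F^r\)-spanning set, then \(\{\sigma\in\Theta^*:[\sigma]_{F^r}\in A\}\) is regular.
\item If \(L\subseteq\Sigma^*\) is regular then \([L]_F\) is automatic.
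\item A subset of \(\Gamma^m\) that is first-order definable from addition, parameters and automatic sets is automatic.
\end{enumerate}
\end{fact}

So replacing \(F\) by a power does not change the automatic sets, and our results about \(\Gamma\) apply equally to \(\Gamma^m\). The group \(\Gamma\) is countable. If there is an \(F\)-spanning set, then each \(F^n\Gamma\) has finite index, and \(\Gamma\) is a finitely generated, hence Noetherian, \(\Z[F]\)-module.

It will be convenient to work with functions. Call \(f\colon\Gamma\to\Z\) \emph{automatic} if it has finite range and automatic fibres. For a word \(w\) put
\[f_w(x)=f([w]_F+F^{|w|}x),\]
so that \((f_u)_v=f_{uv}\). Given an \(F\)-spanning set \(\Sigma\), the \emph{kernel} of \(f\) is \(\{f_w:w\in\Sigma^*\}\). By Fact~\ref{fact:basics}(2) and the Myhill--Nerode theorem, \(f\) is automatic if and only if its kernel is finite. We regard the kernel as the set of states of an automaton, in which the letter \(s\) leads from \(p\) to \(p_s\).

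A subgroup \(H\) is \emph{\(F\)-invariant} if \(FH\subseteq H\). Its \emph{saturation} is \(\widetilde H=\bigcup_nF^{-n}H\).

\begin{lemma}\label{lem:subgroups}
Suppose \(\Gamma\) admits an \(F\)-spanning set and \(H\le\Gamma\) is \(F\)-invariant.
\begin{enumerate}
\item Each \(F^nH\) has finite index in \(H\), and \(H\) has finite index in \(\widetilde H\).
\item \(H\) is automatic.
\item \(H\) has finite index in \(\bigcap_n(H+F^n\Gamma)\).
\end{enumerate}
\end{lemma}
\begin{proof}
The submodules \(F^{-n}H\) increase, so \(\widetilde H=F^{-c}H\) for some \(c\). If \(F^{c+1}x\in H\) then \(F^cx\in H\). Hence \(FH\supseteq H\cap F^{c+1}\Gamma\), so \(FH\), and therefore each \(F^nH\), has finite index in \(H\). Applying this to \(\widetilde H\), and noting that \(F^c\widetilde H\subseteq H\), completes (1).

Let \(D\subseteq H\) be a finite set of representatives for \(H/FH\), and let \(\Sigma\supseteq D\) be an \(F\)-spanning set. For \(w=s_0\cdots s_{n-1}\in\Sigma^*\) put \(H_w=\{x:[w]_F+F^nx\in H\}\). We show that if \(H_w\) is non-empty then it meets \(\Sigma\). Given \(x\in H_w\), write
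\[[w]_F+F^nx=[d_0\cdots d_{n-1}]_F+F^nh\qquad(d_i\in D,\ h\in H).\]
Then \(x-h\in H_w\) and \(F^n(x-h)=\sum_{j<n}F^j(d_j-s_j)\). By induction on \(i\le n\) we have \(\sum_{j<i}F^j(d_j-s_j)=F^ic_i\) with \(c_i\in\Sigma\). Indeed, \(c_0=0\), and for \(i<n\) the element \(c_i+d_i-s_i\) lies in \(F\Gamma\) by injectivity, hence in \(F\Sigma\) by axiom (iv). So \(x-h=c_n\in\Sigma\).

Thus each \(H_w\) is empty or of the form \(s+F^{-n}H\) with \(s\in\Sigma\). There are finitely many such sets, which proves (2). For (3), take finitely many elements of the intersection and represent them by words \(w\) of a common length \(n\). Each \(H_w\) is non-empty, so these elements lie in \(H-F^n\Sigma\). Hence the index is at most \(|\Sigma|\).
\end{proof}

\begin{definition}
For \(\ba\in\Gamma^k\) and \(\bn\in\N^k\) put
\[\rho^F_{\ba}(\bn)=[a_1^{n_1}]_F+\cdots+[a_k^{n_k}]_F,\qquad S(\ba;F)=\rho^F_{\ba}(\N^k).\]
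A \emph{groupless \(F\)-set} is a finite union of sets \(\gamma+S(\ba;F^r)\) with \(r>0\). It has \emph{width at most \(k\)} if all the tuples \(\ba\) can be taken of length \(k\). An \emph{\(F\)-set} is a finite union of sets \(H+S\), where \(H\) is an \(F\)-invariant subgroup and \(S\) is a groupless \(F\)-set. A \emph{virtual \(F\)-set} is an \(F^r\)-set for some \(r>0\).
\end{definition}

This agrees with \cite[Definition 6.2]{H}, which uses the cycles \(C(a;F^r)=a+S(F^ra;F^r)\), since \(S(a;F^r)=\{0\}\cup C(a;F^r)\). We will often use the identity
\begin{equation}\label{eq:residue}
[a^{e+rn}]_F=[a^e]_F+[b^n]_{F^r},\qquad\text{where }b=F^e[a^r]_F.
\end{equation}
It shows that \(\rho^F_{\ba}\) maps each residue class modulo \(r\) onto a translate of some \(S(\mathbf b;F^r)\), with \(\mathbf b\) of the same length as \(\ba\). So the groupless \(F\)-sets, their widths, and the virtual \(F\)-sets are unchanged when \(F\) is replaced by a power.

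A set is \emph{\(F\)-sparse} if it is a finite union of sets \([u_0w_1^*u_1\cdots w_k^*u_k]_{F^r}\), with words over an \(F^r\)-spanning set; see \cite[Definition 5.1 and Fact 5.2]{H}. It is \emph{\(F\)-EDP} if it has the form \(\{[w_1^{n_1}\cdots w_k^{n_k}]_F:\bn\in Z\}\), where \(w_i\in\Gamma^*\) and \(Z\) is definable in \((\N,+)\). The next lemma is a variant of \cite[Proposition 5.3 and Lemma 7.3]{H}.

\begin{lemma}\label{lem:strings}
Let \(u_0,\ldots,u_k,w_1,\ldots,w_k\in\Gamma^*\), and let \(s>0\) be a common multiple of the \(|w_i|\).
\begin{enumerate}
\item If every \(|w_i|=s\), there are \(\gamma\in\Gamma\) and \(\bc\in\Gamma^k\) such that for all \(\bn\),
\[[u_0w_1^{n_1}u_1\cdots w_k^{n_k}u_k]_F=\gamma+\rho^{F^s}_{\bc}(n_1,\,n_1+n_2,\,\ldots,\,n_1+\cdots+n_k).\]
\item If \(Z\subseteq\N^k\) is definable in \((\N,+)\), then \(\{[u_0w_1^{n_1}u_1\cdots w_k^{n_k}u_k]_F:\bn\in Z\}\) is a finite union of sets \(\gamma+\rho^{F^s}_{\bc}(Z')\) with \(Z'\) definable in \((\N,+)\). If \(Z=\N^k\), each \(Z'\) can be taken to be \(\{\bm:m_1\le\cdots\le m_k\}\).
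\end{enumerate}
\end{lemma}
\begin{proof}
Put \(G=F^s\) and \(b=[w_1]_F\). Part (1) follows by induction on \(k\) from the identities
\begin{gather*}
[u_0w_1^nv]_F=[u_0]_F+F^{|u_0|}\bigl([b^n]_G+G^n[v]_F\bigr),\\
G^n\gamma=\gamma+[(G\gamma-\gamma)^n]_G,\qquad G^n[c^m]_G=[c^{n+m}]_G-[c^n]_G.
\end{gather*}
For (2), treat separately each choice of residues of the \(n_i\) modulo \(s/|w_i|\), absorb the remainders into the \(u_i\), and apply (1).
\end{proof}

\section{Infinite ladders}

A \emph{ladder} for \(A\subseteq\Gamma\) is a finite or infinite sequence of pairs \((x_i,y_i)\) such that \(x_i+y_j\in A\) if and only if \(i\le j\). So \(A\) is stable when the lengths of its ladders are bounded. Our arguments will use only the weaker condition that there is no infinite ladder, in the following form.

\begin{definition}
A function \(f\colon\Gamma\to\Z\) of finite range is \emph{weakly almost periodic} (\emph{WAP}) if
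\[\lim_m\lim_nf(x_m+y_n)=\lim_n\lim_mf(x_m+y_n)\]
for all sequences for which both sides exist. A set is WAP if its indicator function is.
\end{definition}

A set is WAP if and only if it has no infinite ladder. Indeed, an infinite ladder makes the two limits differ. Conversely, if they differ, then after possibly exchanging the sequences the left side is \(1\) and the right side is \(0\), and choosing terms from the two sequences alternately gives a ladder.

If \(f\) is WAP then so are its translates \(\tau_yf(x)=f(x+y)\) and the functions \(f_w\). Any integer-valued function of finitely many WAP functions is WAP, since we can pass to subsequences along which all the relevant iterated limits exist.

\begin{fact}[{\cite[Th\'eor\`eme 6]{G}; see also \cite{BY}}]\label{fact:groth}
A bounded set \(B\subseteq\ell^\infty(\Gamma)\) is relatively weakly compact if and only if \(\lim_m\lim_ng_m(x_n)=\lim_n\lim_mg_m(x_n)\) whenever \(g_m\in B\), \(x_n\in\Gamma\), and both sides exist.
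\end{fact}

Let \(\cO(f)\) be the closure of the set of translates of \(f\) in the topology of pointwise convergence. It is translation invariant, so \(g\in\cO(f)\) implies \(\cO(g)\subseteq\cO(f)\). The following is standard.

\begin{lemma}\label{lem:isolated}
If \(f\) is WAP, then every member of \(\cO(f)\) is WAP, and \(f\) is an isolated point of \(\cO(f)\).
\end{lemma}
\begin{proof}
By Fact~\ref{fact:groth} the weak closure of the set of translates is weakly compact. So it is pointwise compact, and equals \(\cO(f)\). The converse direction of Fact~\ref{fact:groth} now gives the first assertion.

It also follows that \(\cO(f)\) lies in the norm-closed span of the translates of \(f\), which is separable. Distinct members of \(\cO(f)\) are at distance at least \(1\), so \(\cO(f)\) is countable. A non-empty countable compact Hausdorff space has an isolated point. By density this point is a translate of \(f\), and translations are homeomorphisms of \(\cO(f)\).
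\end{proof}

For automatic sets, infinite ladders can be made periodic. This is an instance of the known analysis of infinite cliques in automatic graphs \cite{R,BGLZ}. We include the short argument, which uses the ``combs'' of \cite{BGLZ}.

\begin{proposition}\label{prop:periodic}
If an automatic set \(A\) has an infinite ladder, then there are \(r>0\) and \(\gamma,a,b\in\Gamma\) such that for all \(i,j\in\N\),
\begin{equation}\label{eq:ladder}
\gamma+[a^i]_{F^r}+[b^j]_{F^r}\in A\iff i\le j.
\end{equation}
Moreover, fix an \(F\)-spanning set \(\Sigma\). Given a DFA for \(\{\sigma\in\Sigma^*:[\sigma]_F\in A\}\), one can decide in polynomial time whether \(A\) has an infinite ladder.
\end{proposition}
\begin{proof}
We may assume there is an \(F\)-spanning set \(\Sigma\). Let \(M\) be a DFA that reads two words of equal length over \(\Sigma^2\), representing \((x,y)\) and \((x',y')\), and accepts exactly when \(x+y'\in A\) and \(x'+y\notin A\). By axiom (iii), addition can be performed digit by digit with a carry in \(\Sigma\). So \(M\) can be built from a DFA for \(A\) with a quadratic increase in size.

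Represent the pairs in an infinite ladder by words \(z_0,z_1,\ldots\) over \(\Sigma^2\), padded with infinitely many zeros. Write \(z[s,t)\) for the factor of \(z\) in positions \(s,\ldots,t-1\). By compactness we may pass to a subsequence and find an infinite word \(\alpha\) and \(0=t_0<t_1<\cdots\) such that \(z_i\) agrees with \(\alpha\) before position \(t_i\) and is zero from position \(t_{i+1}\) on.

Let \(p_i\) be the state of \(M\) after reading \((\alpha[0,t_i),\alpha[0,t_i))\). For \(i<j\), let \(q_{ij}\) be its state after reading \((z_i[0,t_j),\alpha[0,t_j))\). By Ramsey's theorem there are \(h<i<j\) with \(p_i=p_j=:p\) and \(q_{hi}=q_{hj}=q_{ij}=:q\). Put \(u=\alpha[0,t_i)\), \(v=\alpha[t_i,t_j)\) and \(w=z_i[t_i,t_j)\). Writing \(o\) for the zero word of length \(|v|=|w|>0\), we get a run
\begin{equation}\label{eq:run}
\text{start}\xrightarrow{(u,u)}p\xrightarrow{(v,v)}p\xrightarrow{(w,v)}q\xrightarrow{(o,v)}q\xrightarrow{(o,w)}\text{accept}.
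\end{equation}
The last three arrows come respectively from \(q=q_{ij}\), from \(q=q_{hi}=q_{hj}\), and from the acceptance of \((z_h[0,t_j),z_i[0,t_j))\).

Conversely, given any run of the form \eqref{eq:run}, \(M\) accepts \((uv^mwo^{n-m},uv^nw)\) whenever \(m<n\). By Lemma~\ref{lem:strings}(1), \(uv^nw\) represents a pair \((\gamma_1+[c^n]_{F^s},\gamma_2+[d^n]_{F^s})\) with \(s=|v|\). So \(\gamma_1+\gamma_2+[c^m]_{F^s}+[d^n]_{F^s}\) is in \(A\) if \(m<n\) and is not in \(A\) if \(m>n\). Setting \(m=2i\) and \(n=2j+1\), and using \eqref{eq:residue}, we obtain \eqref{eq:ladder}.

Thus \(A\) has an infinite ladder exactly when a run \eqref{eq:run} exists. For given \(p\) and \(q\), the existence of \(u\) is a reachability question in \(M\), and the existence of \((v,w)\) is a reachability question in a product of four copies of \(M\).
\end{proof}

\section{Sets that are sparse modulo a subgroup}

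In this section we show that virtual \(F\)-sets are stable, and we prove the converse for sets that are sparse modulo a subgroup. As in \cite{MS} and \cite{H}, we transfer questions about groupless \(F\)-sets to the exponents. Let \(\cN_0\) be \(\N\) with \(0\), the successor function, and predicates for all residue classes. It is well known that \(\cN_0\) is stable.

The next lemma adapts \cite[Proposition 3.3]{HZ} and \cite[Claim 6.6]{H} to our weaker hypotheses.

\begin{lemma}\label{lem:exponents}
Suppose \(\Gamma\) admits an \(F\)-spanning set, \(A\) is automatic and WAP, \(\gamma\in\Gamma\), and \(\ba\in\Gamma^k\).
\begin{enumerate}
\item The set \(\{\bn:\gamma+\rho^F_{\ba}(\bn)\in A\}\) is definable in \(\cN_0\).
\item If \(k>0\), there are groupless \(F\)-sets \(X_1,\ldots,X_t\) with union \(\gamma+S(\ba;F)\), and a groupless \(F\)-set \(Y\) of width at most \(k-1\), such that each \(X_j\setminus Y\) is contained in \(A\) or disjoint from \(A\).
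\end{enumerate}
\end{lemma}
\begin{proof}
The case \(k=0\) is trivial, so let \(k>0\). Let \(f\) be the indicator of \(A-\gamma\). Let \(\Sigma\) be an \(F\)-spanning set containing all subset sums of \(a_1,\ldots,a_k\). Since the kernel of \(f\) is finite, there is \(r>0\) with \(f_{wb^{2r}}=f_{wb^r}\) for all \(w\in\Sigma^*\) and \(b\in\Sigma\). Call \(\bn\) \emph{spread} if all \(n_i\ge r\) and \(|n_i-n_j|\ge r\) for \(i\neq j\).

\begin{claim}
For spread \(\bn\), the value \(f(\rho^F_{\ba}(\bn))\) depends only on the class of \(\bn\) modulo \(r\).
\end{claim}
\begin{proof}
Fix a class. If \(n_{\pi(1)}<\cdots<n_{\pi(k)}\) then
\[\rho^F_{\ba}(\bn)=[b_1^{d_1}\cdots b_k^{d_k}]_F,\qquad b_j=\sum_{i\ge j}a_{\pi(i)},\]
where \(d_1=n_{\pi(1)}\) and \(d_j=n_{\pi(j)}-n_{\pi(j-1)}\) for \(j>1\). All \(d_j\ge r\), so by the choice of \(r\) the value is a number \(c(\pi)\) depending only on the ordering \(\pi\).

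Fix such an \(\bn\) and \(j<k\). Let \(\pi'\) be the ordering obtained from \(\pi\) by moving \(\pi(j)\) to the top. Put
\[x_m=\sum_{i<j}\bigl[a_{\pi(i)}^{n_{\pi(i)}}\bigr]_F+\bigl[a_{\pi(j)}^{n_{\pi(j)}+mr}\bigr]_F,\qquad y_l=\sum_{i>j}\bigl[a_{\pi(i)}^{n_{\pi(i)}+lr}\bigr]_F.\]
Then \(f(x_m+y_l)=c(\pi)\) for \(l\ge m\), while \(f(x_m+y_l)=c(\pi')\) for \(m\) sufficiently larger than \(l\). As \(f\) is WAP, \(c(\pi)=c(\pi')\). Any ordering can be reached from any other by repeatedly moving an element to the top, so \(c\) is constant.
\end{proof}

The tuples that are not spread form a finite union of sets \(\{n_i=e\}\) and \(\{n_i=n_j+e\}\), with \(i\ne j\) and \(0\le e<r\). On such a set,
\[\gamma+\rho^F_{\ba}(\bn)=\gamma'+\rho^F_{\ba'}(\bn').\]
Here \(\gamma'=\gamma+[a_i^e]_F\), the tuples \(\ba'\) and \(\bn'\) omit the \(i\)th entry, and in the second case \(a_j\) is replaced by \(a_j+F^ea_i\). So (1) follows from the claim by induction on \(k\). For (2), let the \(X_j\) be the images of the residue classes modulo \(r\), and let \(Y\) be the union of the sets \(\gamma'+S(\ba';F)\).
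\end{proof}

\begin{lemma}\label{lem:tame}
Suppose \(\Gamma\) admits an \(F\)-spanning set. Let \(\cN\) be an expansion of \(\cN_0\), and let \(X=\gamma+H+\rho^F_{\ba}(Z)\), where \(H\) is an \(F\)-invariant subgroup and \(Z\) is definable in \(\cN\). If \(\cN\) is stable, or NIP, then so is the relation \(x+y\in X\).
\end{lemma}
\begin{proof}
Write \(\rho=\rho^F_{\ba}\). The subgroup \(H\) is automatic by Lemma~\ref{lem:subgroups}, and it has no ladder of length two. So by Lemma~\ref{lem:exponents}(1), applied to \((\ba,\ba,-\ba,-\ba)\), there is a formula \(\theta(\bl,\bm;\bn)\) of \(\cN\) expressing
\[\exists\bz\in Z\quad\rho(\bm)+\rho(\bn)-\rho(\bl)-\rho(\bz)\in H.\]
Consider families \((x_i)\) and \((y_j)\), with indices \(i_0,j_0\) such that \(x_i+y_{j_0}\in X\) and \(x_{i_0}+y_j\in X\) for all \(i,j\). Choose \(\bm_i\) and \(\bn_j\) with \(x_i+y_{j_0}\equiv\gamma+\rho(\bm_i)\) and \(x_{i_0}+y_j\equiv\gamma+\rho(\bn_j)\) modulo \(H\). Then
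\[x_i+y_j\equiv\gamma+\rho(\bm_i)+\rho(\bn_j)-\rho(\bm_{i_0})\pmod H,\]
so \(x_i+y_j\in X\) if and only if \(\theta(\bm_{i_0},\bm_i;\bn_j)\).

Every finite ladder has such indices \(i_0,j_0\), so ladders for \(X\) give equally long ladders for \(\theta\). Similarly, suppose \(x_0,\ldots,x_N\) is shattered by elements \(y_J\), for \(J\subseteq\{0,\ldots,N\}\). Keeping only those \(J\) that contain \(0\), we find that \(\theta\) shatters a set of size \(N\).
\end{proof}

The following is known under additional hypotheses, from \cite{MS} for stability and from \cite{BM} for automaticity. Automaticity in general is in \cite{HT}.

\begin{corollary}\label{cor:fsetsstable}
Boolean combinations of virtual \(F\)-sets are automatic and stable.
\end{corollary}
\begin{proof}
Both properties are preserved by Boolean operations. Passing to a power of \(F\), it suffices to consider \(\gamma+H+S(\ba;F)\), where \(H\) is \(F\)-invariant and there is an \(F\)-spanning set. This set is automatic by Lemma~\ref{lem:subgroups}(2) and Fact~\ref{fact:basics}, and stable by Lemma~\ref{lem:tame}.
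\end{proof}

\begin{proposition}\label{prop:sparse}
Let \(H\) be an \(F\)-invariant subgroup. Suppose \(A\) is automatic and WAP, \(A+H=A\), and \(A\subseteq H+S\) for some groupless \(F\)-set \(S\). Then \(A\) is a Boolean combination of sets \(H+S'\) with \(S'\) a groupless \(F\)-set.
\end{proposition}
\begin{proof}
We use induction on a bound \(k\) for the width of \(S\). If \(k=0\) then \(A\) is a finite union of cosets of \(H\).

Suppose \(k>0\). Apply Lemma~\ref{lem:exponents}(2), for a suitable power of \(F\), to each constituent of \(S\). We get groupless \(F\)-sets \(X_j\) with union \(S\), and a groupless \(F\)-set \(Y\) of width at most \(k-1\), such that each \(X_j\setminus Y\) is contained in or disjoint from \(A\). Let \(B\) be the union of the \(H+X_j\) over those \(j\) with \(X_j\setminus Y\subseteq A\).

An element of \(A\setminus B\) is congruent modulo \(H\) to an element of \(X_j\cap A\), for some \(j\) not used in \(B\). An element of \(B\setminus A\) is congruent to an element of \(X_j\setminus A\), for some \(j\) used in \(B\). In both cases that element lies in \(Y\). So \(A\mathbin\triangle B\subseteq H+Y\). The set \(A\mathbin\triangle B\) is \(H\)-invariant, and it is automatic and WAP by Corollary~\ref{cor:fsetsstable}. So the induction hypothesis applies to it.
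\end{proof}

Taking \(H=0\) and using Lemma~\ref{lem:strings}, we recover \cite[Theorem 6.3]{H} without the assumption of finite generation.

\section{A characterization of stability}\label{sec:main}

\begin{theorem}\label{thm:main}
For an \(F\)-automatic set \(A\subseteq\Gamma\) the following are equivalent.
\begin{enumerate}
\item \(A\) is stable in \(\Gamma\).
\item \(A\) has no ladder of the form \eqref{eq:ladder}.
\item \(A\) has no infinite ladder.
\item \(A\) is a finite Boolean combination of virtual \(F\)-sets.
\end{enumerate}
\end{theorem}

What remains to be shown is that (3) implies (4). We do this by reducing to Proposition~\ref{prop:sparse}.

Fix for now an \(F\)-spanning set \(\Sigma\), and write \([\,\cdot\,]\) for \([\,\cdot\,]_F\). Call \(f\colon\Gamma\to\Z\) \emph{reduced} if \(f_{w00}=f_{w0}\) for all \(w\in\Sigma^*\). In that case \(f([u0^iv])\) is independent of \(i\ge1\), for all \(u,v\in\Sigma^*\). Let \(\cR\) be the set of functions that are automatic, WAP and reduced. It is an additive group, closed under \(f\mapsto f_w\) for \(w\in\Sigma^*\). For \(f\in\cR\) and \(h\in\Gamma\) define
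\[T_hf(x)=\lim_{n\to\infty}f(x+F^nh).\]
The limit exists: if \(x=[u]\) and \(h=[v]\), then \(f(x+F^nh)=f([u0v])=f_{u0}(h)\) for all \(n>|u|\).

\begin{lemma}\label{lem:operators}
Let \(f\in\cR\) and \(h\in\Gamma\).
\begin{enumerate}
\item \(T_hf\in\cR\cap\cO(f)\), and \((T_hf)_w=T_h(f_w)\) for all \(w\in\Sigma^*\).
\item The operators \(T_h\) form a commutative monoid of additive endomorphisms of \(\cR\).
\item \(T_h^kf(x)=\lim_mf(x+F^mh+F^{2m}h+\cdots+F^{km}h)\) for all \(k\ge1\).
\item The set \(\{T_hf:h\in\Gamma\}\) is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
By definition \(T_hf\in\cO(f)\), so \(T_hf\) is WAP by Lemma~\ref{lem:isolated}. Also
\[(T_hf)_w(x)=\lim_nf\bigl([w]+F^{|w|}(x+F^{n-|w|}h)\bigr)=T_h(f_w)(x).\]
Hence \(T_hf\) has finite kernel and is reduced. This proves (1).

If \(h_i=[v_i]\), then by induction on \(k\),
\[T_{h_1}\cdots T_{h_k}f([u])=f([u0v_10v_2\cdots0v_k]).\]
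The right side is unchanged if the displayed zeros are repeated, which gives (3). The formula also shows that \(T_{h_1}T_{h_2}=T_{[v_10v_2]}\), and \(T_0\) is the identity. The values \(T_hT_{h'}f(x)\) and \(T_{h'}T_hf(x)\) are the two iterated limits of \(f(x+F^mh+F^nh')\), so they agree. This proves (2).

Finally, since \(T_hf([u])=f_{u0}(h)\), the function \(T_hf\) is determined by the values at \(h\) of the members of the kernel of \(f\). There are finitely many members, each of finite range.
\end{proof}

\begin{definition}
A function \(g\in\cR\) is \emph{pure} if for every \(h\in\Gamma\) there is \(k\ge1\) with \(T_h^kg\in\{0,g\}\).
\end{definition}

\begin{lemma}\label{lem:split}
Every \(f\in\cR\) is a finite sum of pure functions.
\end{lemma}
\begin{proof}
The finite set \(\Omega=\{T_hf:h\in\Gamma\}\) contains \(f\) and is mapped into itself by every \(T_h\). Let \(V\le\cR\) be the subgroup it generates, and let \(k=|\Omega|!\). The restriction of \(T_h^k\) to \(V\) is idempotent, and is determined by its action on \(\Omega\). So these restrictions form a finite set \(\{E_1,\ldots,E_s\}\) of commuting idempotents. Then
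\[f=\sum_{I\subseteq\{1,\ldots,s\}}g_I,\qquad g_I=\prod_{i\in I}E_i\prod_{i\notin I}(1-E_i)\,f,\]
and \(E_ig_I\) is \(g_I\) or \(0\) according as \(i\in I\) or not.
\end{proof}

\begin{proposition}\label{prop:pure}
If \(g\) is pure, then there are an \(F\)-invariant subgroup \(H\) and a groupless \(F\)-set \(S\) such that \(g\) is constant on the cosets of \(H\) and vanishes outside \(H+S\).
\end{proposition}
\begin{proof}
Let \(G=\{y:\tau_yg=g\}\), and consider the \(F\)-invariant subgroups
\[K_0=\{h:F^nh\in G\text{ for all large }n\}\ \le\ K=\{h:F^{n+1}h-F^nh\in G\text{ for all large }n\}.\]
Thus \(h\in K\) if and only if the sequence of functions \(\tau_{F^nh}g\) is eventually constant, in which case its eventual value is \(T_hg\). So if \(h,h'\in K\) and \(T_hg=T_{h'}g\), then \(h-h'\in K_0\). By Lemma~\ref{lem:operators}(4), \(K_0\) has finite index in \(K\).

As \(K_0\) is a finitely generated \(\Z[F]\)-module, there is \(c\) such that \(H:=F^cK_0\) is contained in \(G\). By Lemma~\ref{lem:subgroups}(1), \(H\) has finite index in \(K_0\), hence in \(K\). It therefore suffices to find a groupless \(F\)-set \(S\) such that \(g\) vanishes outside \(K+S\).

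Let \(Q\) be the set of non-zero members of the kernel of \(g\). For \(p\in Q\) let \(L_p=\{w\in\Sigma^*:p_w=p\}\) be the language of loops at \(p\).

\begin{claim}\label{claim:loops}
If \(p\in Q\) and \(w,w'\in L_p\) have the same length, then \([w']-[w]\in K\).
\end{claim}
\begin{proof}
We may assume the common length \(\ell\) is positive. Put \(h=[w']-[w]\), and choose \(k\ge1\) with \(T_h^kg\in\{0,g\}\). Fix \(z\) with \(p(z)\ne0\), and let
\[x_n=[w^n]+F^{n\ell}z,\qquad y_m=F^{m\ell}h+F^{2m\ell}h+\cdots+F^{km\ell}h\quad(m\ge1).\]
If \(n>km\) then \(x_n+y_m=[\sigma]+F^{n\ell}z\), where \(\sigma\) is \(w^n\) with \(k\) of the copies of \(w\) replaced by \(w'\). As \(\sigma\in L_p\), we get \(p(x_n+y_m)=p_\sigma(z)=p(z)\). So \(\lim_m\lim_np(x_n+y_m)=p(z)\).

On the other hand, \(\lim_mp(x_n+y_m)=T_h^kp(x_n)\) by Lemma~\ref{lem:operators}(3). Pass to a subsequence of the \(x_n\) on which this is constant. Since \(p\) is WAP, the constant is \(p(z)\). Hence \(T_h^kp\ne0\). Writing \(p=g_u\), we have \(T_h^kp=(T_h^kg)_u\). So \(T_h^kg\ne0\), and therefore \(T_h^kg=g\).

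Let \(g'=T_hg\). Then \(g'\in\cO(g)\) and \(g=T_h^{k-1}g'\in\cO(g')\), so \(\cO(g)=\cO(g')\). By Lemma~\ref{lem:isolated}, \(g'\) is isolated in this space. The sequence \(\tau_{F^nh}g\) lies in the space and converges to \(g'\), so it is eventually constant. That is, \(h\in K\).
\end{proof}

The lengths of the words in \(L_p\) form a submonoid of \(\N\), which is finitely generated. So there are non-empty \(w_1,\ldots,w_t\in L_p\), possibly with \(t=0\), such that every word in \(L_p\) has the same length as some word in \(L'_p:=w_1^*\cdots w_t^*\subseteq L_p\).

Suppose \(\sigma\in\Sigma^*\) and \(g([\sigma])\ne0\). Then \(g_u\in Q\) for every prefix \(u\) of \(\sigma\). Cut the run on \(\sigma\) at the last visit to the initial state, read one more letter, cut at the last visit to the new state, and so on. This gives
\[\sigma=\lambda_0s_1\lambda_1\cdots s_m\lambda_m,\qquad m<|Q|,\quad s_i\in\Sigma,\quad\lambda_i\in L_{p_i},\quad p_i\in Q.\]
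Replace each \(\lambda_i\) by a word of the same length in \(L'_{p_i}\). By Claim~\ref{claim:loops} and the \(F\)-invariance of \(K\), this changes \([\sigma]\) by an element of \(K\). So
\[[\sigma]\in K+[L'_{p_0}s_1L'_{p_1}\cdots s_mL'_{p_m}].\]
Only finitely many languages occur on the right, and by Lemma~\ref{lem:strings}(2) the image of each lies in a groupless \(F\)-set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is clear that (1) implies (2). Proposition~\ref{prop:periodic} shows that (2) implies (3), and Corollary~\ref{cor:fsetsstable} shows that (4) implies (1).

Assume (3), so that the indicator \(f\) of \(A\) is automatic and WAP. We may assume there is an \(F\)-spanning set \(\Sigma\). Since the kernel of \(f\) is finite, there is \(r>0\) with \(f_{w0^{2r}}=f_{w0^r}\) for all \(w\in\Sigma^*\). Replace \((F,\Sigma)\) by \((F^r,[\Sigma^{(r)}]_F)\). Each new letter acts as a block of \(r\) old letters, and the new letter \(0\) acts as \(0^r\). So now \(f\in\cR\).

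By Lemma~\ref{lem:split}, \(f=g_1+\cdots+g_t\) with each \(g_i\) pure. Hence \(A\) is a Boolean combination of the finitely many sets \(g_i^{-1}(c)\) with \(c\ne0\). These sets are automatic and WAP, and by Proposition~\ref{prop:pure} they satisfy the remaining hypotheses of Proposition~\ref{prop:sparse}. So they are Boolean combinations of \(F\)-sets for the new \(F\), which are virtual \(F\)-sets for the original one.
\end{proof}

Theorem~\ref{thm:main} and Proposition~\ref{prop:periodic} give the following.

\begin{corollary}\label{cor:decide}
Fix \(\Gamma\), \(F\) and an \(F\)-spanning set \(\Sigma\). Whether an automatic set is stable can be decided in polynomial time from a DFA recognizing its representations over \(\Sigma\).
\end{corollary}

When \(F\) is multiplication by \(d\ge2\) on \(\Z^m\), every subgroup is \(F\)-invariant. So the stable \(d\)-automatic subsets of \(\Z^m\) are exactly the Boolean combinations of \(F\)-sets. In general the word ``virtual'' cannot be dropped.

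\begin{example}\label{eg:gauss}
Let \(\Gamma=\Z[i]\), and let \(F\) be multiplication by \(1+i\). Some power of \(F\) admits a spanning set, by \cite[Theorem 3.11]{H}. Since \(F^4=-4\), the subgroup \(\Z\) is an \(F^4\)-set, so it is automatic and stable.

Suppose \(\Z\) were a Boolean combination of \(F\)-sets. The \(F\)-invariant subgroups are the ideals of \(\Z[i]\), and the non-zero ones have finite index. So \(\Z\) would agree, outside a groupless \(F\)-set \(S\), with a union \(B\) of cosets of some \(N\Z[i]\) with \(N\geq1\). If \(0\notin B\) then \(N\Z\subseteq S\), and if \(0\in B\) then \(Ni+N\Z\subseteq S\). Either way \(S\) meets at least \(4^n/N\) cosets of \(F^{4n}\Gamma\). But \([a^m]_{F^r}\) modulo \(F^{4n}\Gamma\) depends only on \(\min(m,4n)\), so the number of cosets meeting \(S\) is polynomially bounded in \(n\). This is a contradiction.
\end{example}

\section{Stable and NIP expansions of \texorpdfstring{\((\Gamma,+)\)}{(Gamma,+)}}

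Let \((\Gamma,\Fv)\) be the structure with a predicate for every virtual \(F\)-set of every \(\Gamma^m\). The graph of addition is among these predicates.

\begin{theorem}\label{thm:expansions}
\leavevmode
\begin{enumerate}
\item \((\Gamma,\Fv)\) is stable and has quantifier elimination. Its definable sets are exactly the stable automatic subsets of the groups \(\Gamma^m\).
\item The expansion of \((\Gamma,\Fv)\) by all sets \(\rho^{F^r}_{\ba}(Z)\subseteq\Gamma^m\), with \(r,m>0\) and \(Z\) definable in \((\N,+)\), is NIP. This expansion defines every \(F\)-sparse and every \(F\)-EDP subset of every \(\Gamma^m\).
\end{enumerate}
\end{theorem}

The first sentence of (1) extends \cite[Theorem A]{MS}. The hypotheses of that theorem do not follow from the existence of a spanning set (see \cite[Section 6]{H}), so we give a direct proof, which also yields (2). It combines the covering argument from quantifier elimination for modules with the use of bounded formulas as in \cite{CZ}.

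Until the proof of the theorem we assume that \(\Gamma\) admits an \(F\)-spanning set.

\begin{lemma}\label{lem:cover}
Let \(H\le\Gamma\) be \(F\)-invariant. For \(j=1,\ldots,s\), let \(\lambda_j\colon\Gamma\to\Gamma^{l_j}\) be a homomorphism commuting with \(F\), and let \(P_j\le\Gamma^{l_j}\) be \(F\)-invariant with \(H\cap\lambda_j^{-1}(P_j)\) of infinite index in \(H\). Then no coset of \(H\) is covered by sets
\[Y_j=\lambda_j^{-1}\bigl(\gamma_j+S(\ba_j;F)+P_j\bigr),\qquad j=1,\ldots,s.\]
\end{lemma}
\begin{proof}
Changing the \(\gamma_j\), we may assume the coset is \(H\). By Lemma~\ref{lem:subgroups}(1) we may replace each \(P_j\) by its saturation. Fix \(j\) and drop it from the notation. The subgroups
\[U_n=H\cap\lambda^{-1}(P+F^n\Gamma^l)\]
decrease from \(U_0=H\) and have finite index in \(H\). Since \([a^m]_F\) modulo \(F^n\Gamma^l\) depends only on \(\min(m,n)\), the set \(H\cap Y\) lies in at most \((n+1)^k\) cosets of \(U_n\), where \(k\) is the length of \(\ba\).

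By Lemma~\ref{lem:subgroups}(3), \(H\cap\lambda^{-1}(P)\) has finite index in \(\bigcap_nU_n\), so this intersection is not \(H\). Choose \(c\) and \(h\in U_c\setminus U_{c+1}\). As \(P\) is saturated, \(F^ih\in U_{c+i}\setminus U_{c+i+1}\) for all \(i\). Hence \([H:U_n]\ge2^{n-c}\).

If finitely many cosets of subgroups of finite index cover \(H\), then the reciprocals of their indices sum to at least \(1\). So a covering would give \(1\le\sum_j(n+1)^{k_j}2^{c_j-n}\) for all \(n\), which is false for large \(n\).
\end{proof}

A \emph{linear} relation is a relation \(R(x,\bn)\) on \(\Gamma^m\times\N^k\) of the form
\[\ell(x)\in\gamma+\rho^F_{\ba}(\bn)+P,\]
where \(\ell\colon\Gamma^m\to\Gamma^l\) is given by an integer matrix, \(\gamma\) and the \(a_i\) lie in \(\Gamma^l\), and \(P\le\Gamma^l\) is \(F\)-invariant. Linear relations are closed under conjunction, by taking products. They are closed under existential quantification of a group variable, by adding to \(P\) the image under \(\ell\) of the corresponding factor of \(\Gamma^m\).

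For an expansion \(\cN\) of \(\cN_0\), let \((\Gamma,\cN)\) be the two-sorted structure consisting of \(\Gamma\), \(\cN\) and all linear relations.

\begin{proposition}\label{prop:qe}
Every subset of \(\Gamma^m\) definable in \((\Gamma,\cN)\) is a Boolean combination of sets \(\ell^{-1}(\gamma+P+\rho^F_{\ba}(Z))\), with \(\ell,\gamma,P,\ba\) as above and \(Z\) definable in \(\cN\).
\end{proposition}
\begin{proof}
Call a formula \emph{bounded} if all its quantifiers range over \(\N\). Equality on \(\Gamma\) is linear, so such a formula is built from linear relations and relations of \(\cN\).

\begin{claim}\label{claim:normal}
Every bounded formula \(\varphi(x,\bm)\) is equivalent to a finite disjunction of formulas
\[\exists\bz\,\bigl(\psi(\bm,\bz)\wedge R(x,\bz)\bigr)\ \wedge\ \bigwedge_j\neg\exists\bz'\,R_j(x,\bz'),\]
where \(\psi\) is a formula of \(\cN\) and \(R\) and the \(R_j\) are linear.
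\end{claim}
\begin{proof}
Let \(R_1,\ldots,R_s\) be the linear relations occurring in \(\varphi\), regarded as relations in the whole tuple \(x\). Write \(R_j(x,\bn)\) as \(\ell_j(x)\in\gamma_j+\rho_j(\bn)+P_j\). If \(R_j(x,\bz_j)\) holds, then \(R_j(x,\bn)\) is equivalent to \(\rho_j(\bn)-\rho_j(\bz_j)\in P_j\). This condition is definable in \(\cN_0\), by Lemma~\ref{lem:exponents}(1) applied to \(P_j\).

For \(J\subseteq\{1,\ldots,s\}\), form \(\psi_J(\bm,(\bz_j)_{j\in J})\) from \(\varphi\) by making this substitution for \(j\in J\), with new variables \(\bz_j\), and replacing \(R_j\) by a false formula for \(j\notin J\). Then \(\varphi\) is equivalent to the disjunction over \(J\) of
\[\exists(\bz_j)_{j\in J}\Bigl(\psi_J\wedge\bigwedge_{j\in J}R_j(x,\bz_j)\Bigr)\ \wedge\ \bigwedge_{j\notin J}\neg\exists\bz'\,R_j(x,\bz').\qedhere\]
\end{proof}

It now suffices to show that every formula is equivalent to a bounded one. By induction on formulas and Claim~\ref{claim:normal}, we need only treat
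\begin{equation}\label{eq:eliminate}
\exists y\,\Bigl(R(x,y,\bz)\wedge\bigwedge_j\neg\eta_j(x,y)\Bigr),\qquad\eta_j(x,y):=\exists\bz'\,R_j(x,y,\bz'),
\end{equation}
where \(y\) is a single group variable. Let \((\ell,P)\) and \((\ell_j,P_j)\) be the data of \(R\) and \(R_j\). Put
\[H=\{y:\ell(0,y)\in P\},\qquad H_j=\{y:\ell_j(0,y)\in P_j\}.\]
Let \(J\) be the set of \(j\) for which \(H\cap H_j\) has finite index in \(H\). Let \(H_*=H\cap\bigcap_{j\in J}H_j\), and let \(D\) be a finite set of representatives for \(H/H_*\).

For fixed \(x\) and \(\bz\), the set \(Y=\{y:R(x,y,\bz)\}\) is empty or a coset of \(H\), and \(Y_j=\{y:\eta_j(x,y)\}\) is a union of cosets of \(H_j\). If \(Y\) is not covered by the \(Y_j\) with \(j\in J\), then the uncovered part contains a coset of \(H_*\). By Lemma~\ref{lem:cover} applied to \(H_*\), the remaining \(Y_j\) do not cover this coset. So \eqref{eq:eliminate} is equivalent to
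\[\exists y\,R(x,y,\bz)\ \wedge\ \neg\exists y\,\Bigl(R(x,y,\bz)\wedge\bigwedge_{d\in D}\bigvee_{j\in J}\eta_j(x,y+d)\Bigr).\]
In the second conjunct, distribute the disjunctions and move the quantifiers over \(\N\) outward. Each quantifier \(\exists y\) is then applied to a conjunction of linear relations, and the result is linear. So the formula is equivalent to a bounded one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansions}]
Let \(\cN=\cN_0\) in case (1). In case (2) let \(\cN\) be \(\cN_0\) expanded by addition, which is NIP. A formula \(\varphi(x;y)\) of the structure in question involves finitely many predicates. By \eqref{eq:residue}, after replacing \(F\) by a power we may assume that there is an \(F\)-spanning set and that these predicates are definable in \((\Gamma,\cN)\).

By Proposition~\ref{prop:qe}, \(\varphi\) is a Boolean combination of relations \(\ell(x,0)+\ell(0,y)\in X\), with \(X\) as in Lemma~\ref{lem:tame}. So \(\varphi\) is stable in case (1) and NIP in case (2). The last assertion of (2) is Lemma~\ref{lem:strings}(2).

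A set definable in \((\Gamma,\Fv)\) is automatic, by Corollary~\ref{cor:fsetsstable} and Fact~\ref{fact:basics}(4), and we have just seen that it is stable. By Theorem~\ref{thm:main}, every stable automatic subset of \(\Gamma^m\) is a Boolean combination of virtual \(F\)-sets. This proves the rest of (1).
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let \(A\subseteq\Gamma^m\) be automatic. If \(A\) is stable in \(\Gamma^m\), then the theory of \((\Gamma,+,A)\) is stable. Otherwise that theory is unstable, and \((\Gamma,\Fv,A)\) defines an infinite linear order and every \(F\)-sparse subset of every \(\Gamma^l\).
\end{corollary}
\begin{proof}
If \(A\) is stable then \((\Gamma,+,A)\) is a reduct of \((\Gamma,\Fv)\), up to definability. If not, the formula \(x+y\in A\) is unstable, and by Theorem~\ref{thm:main} there are \(r,\gamma,a,b\) satisfying \eqref{eq:ladder}. Restricting \(i\) and \(j\) to multiples of a fixed number, we may replace \(r\) by any multiple. So, given an \(F\)-sparse \(B\subseteq\Gamma^l\), we may assume by Lemma~\ref{lem:strings}(2) that \(B\) is a finite union of translates of sets \(\rho^{F^r}_{\bc}(\{\bn:n_1\le\cdots\le n_k\})\).

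By \eqref{eq:ladder} the map \(\iota(n)=[a^n]_{F^r}\) is injective. For any tuple \(c\) from \(\Gamma\), the graph of \(\iota(n)\mapsto[c^n]_{F^r}\) is the groupless \(F\)-set \(\{[(a,c)^n]_{F^r}:n\in\N\}\). Taking \(c=b\) and using \eqref{eq:ladder}, we can define the order \(\{(\iota(i),\iota(j)):i\le j\}\). Taking \(c=c_1,\ldots,c_k\) then defines \(B\).
\end{proof}

\begin{corollary}\label{cor:polys}
For every prime \(p\), the expansion of \((\mathbb{F}_p[t],+)\) by \(\{(t^i,t^j,t^{i+j}):i,j\in\N\}\) is NIP.
\end{corollary}
\begin{proof}
Let \(F\) be multiplication by \(t\), for which \(\mathbb{F}_p\) is a spanning set. With \(a=t-1\) we have \(t^n=1+[a^n]_F\). So the given set is \((1,1,1)+\rho^F_{\ba}(Z)\), where \(\ba=((a,0,0),(0,a,0),(0,0,a))\) and \(Z\) is the graph of addition on \(\N\). Now apply Theorem~\ref{thm:expansions}(2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS} J. Bell, A. Block Gorman and C. Schulz, \emph{A dichotomy for \(k\)-automatic expansions of Presburger arithmetic}, arXiv:2508.04851.

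\bibitem{BM} J. Bell and R. Moosa, \emph{\(F\)-sets and finite automata}, J. Th\'eor. Nombres Bordeaux 31 (2019), 101--130.

\bibitem{BY} I. Ben Yaacov, \emph{Model theoretic stability and definability of types, after A. Grothendieck}, Bull. Symb. Log. 20 (2014), 491--496.

\bibitem{BGLZ} P. Bergstr\"a\ss er, M. Ganardi, A. W. Lin and G. Zetzsche, \emph{Ramsey quantifiers over automatic structures: complexity and applications to verification}, LICS 2022, arXiv:2205.09015.

\bibitem{CZ} E. Casanovas and M. Ziegler, \emph{Stable theories with a new predicate}, J. Symb. Log. 66 (2001), 1127--1140.

\bibitem{C} P. J. Cohen, \emph{On a conjecture of Littlewood and idempotent measures}, Amer. J. Math. 82 (1960), 191--212.

\bibitem{dLG} K. de Leeuw and I. Glicksberg, \emph{Applications of almost periodic compactifications}, Acta Math. 105 (1961), 63--97.

\bibitem{G} A. Grothendieck, \emph{Crit\`eres de compacit\'e dans les espaces fonctionnels g\'en\'eraux}, Amer. J. Math. 74 (1952), 168--186.

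\bibitem{HZ} C. Hawthorne, \emph{Automata and tame expansions of \((\Z,+)\)}, arXiv:2007.00070.

\bibitem{H} C. Hawthorne, \emph{Contributions to the theory of \(F\)-automatic sets}, arXiv:2011.12405. Numbering refers to the version of November 2020.

\bibitem{HT} C. Hawthorne, \emph{A guide to \(F\)-automatic sets}, PhD thesis, University of Waterloo, 2021.

\bibitem{MS} R. Moosa and T. Scanlon, \emph{\(F\)-structures and integral points on semiabelian varieties over finite fields}, Amer. J. Math. 126 (2004), 473--522.

\bibitem{P} F. Point, \emph{A decidable expansion of \((\Gamma,+,F)\) with the independence property}, arXiv:2309.00392.

\bibitem{R} S. Rubin, \emph{Automata presenting structures: a survey of the finite string case}, Bull. Symb. Log. 14 (2008), 169--209.

\end{thebibliography}

\end{document}
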